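# Steady states and ground-state cooling of a continuously imaged Bose gas: an exact many-body treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous off-resonant imaging heats a trapped Bose gas. Simulations and linearised theories indicate that feedback can offset this heating, but they do not control the many-body dynamics at arbitrarily long times. We prove two results for the unapproximated conditional master equation of a harmonically trapped one-dimensional gas under phase-contrast imaging. Both hold for any atom number and any repulsive contact interaction. First, at every measurement strength and detection efficiency, an explicit low-pass feedback produces a unique steady state of finite mean energy, which attracts every initial state. Second, for sufficiently weak and efficient imaging, a finite bank of resonant filters brings this steady state arbitrarily close to any Gibbs state, or to the exact many-body ground state. Both controls act only on the trapping potential, and neither needs an estimate of the quantum state.

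## 1. Introduction

Off-resonant imaging allows a Bose–Einstein condensate to be watched in real time, at the price of a steady input of energy from the measurement backaction. Hush, Szigeti, Carvalho and Hope [1], building on [2, 3], showed that mean-field models miss part of this heating. They designed a feedback control to remove it and concluded that imaging sets no fundamental limit on the lifetime of a condensate. Their evidence was a finite-time simulation of 100 atoms with perfect detection, using a phase-space method that requires many atoms per mode.

Later work has widened this picture. Field simulations have treated the cooling of thermal gases [4, 5], and stochastic mean-field models have been used to design further protocols [6]. Mehdi *et al.* estimated cooling limits from a thermodynamic model [7] and obtained multi-mode ground-state cooling in a linearised Gaussian theory [8]. Wu and Eckardt [9] used Markovian feedback to the tunnelling amplitudes of a finite lattice to imitate a thermal bath. Their steady state is thermal for free atoms on two or three sites, but only approximately so for larger or interacting systems, and interactions impose a nonzero minimum temperature. Rigorous results on Gibbs-state preparation are available when an engineered quantum bath is supplied [10]. To our knowledge, no feedback has been proved to give even a steady state for the interacting gas of [1].

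The obstacle is the unbounded spectrum. An atom that leaves the condensate continues to be heated, however fast it moves, and a finite simulation or a mode truncation cannot exclude a slow accumulation of such atoms. We show that every sufficiently energetic state produces a rapidly fluctuating image, and that feeding this image back removes energy faster than the backaction supplies it. This proves the lifetime claim of [1] for a new control, and extends it to imperfect detection and arbitrary initial states (Theorem 1). We then go beyond holding the energy near its minimum, and prepare the correlated ground state itself or a thermal state of any chosen temperature (Theorem 2).

Several ingredients are borrowed. Cooling by feeding back shot noise is the principle of stochastic cooling [11], and the interference of backaction with feedback was discussed in [12]. Our low-pass control resembles the measure-and-ramp protocol of [6], and our choice of resonant gains extends the two-site rule of [9]. We also use influence functionals [13], weak-coupling rate equations [14] and Lyapunov drift arguments [15].

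Section 2 defines the model and states the drift inequality on which both theorems rest. Section 3 constructs the controls. The supporting derivations are in the appendices.

## 2. Model and analytical techniques

### 2.1. Conditional master equation

In oscillator units, $N$ bosons have the Hamiltonian

$$
H=H_0+U\sum_{a<b}\delta(x_a-x_b),\qquad H_0=\tfrac12\sum_a(p_a^2+x_a^2),\qquad 0\le U<\infty .
$$

We use the standard facts that $H\ge N/2$, that $\mathrm{Tr}\,e^{-\beta H}<\infty$, and that $e^{-H}$ maps nonzero nonnegative functions to strictly positive ones. We write $\rho_\beta$ for the Gibbs state and $\rho_\infty$ for the unique ground state.

Phase-contrast imaging measures $M(z)=\sum_a\mu(z-x_a)$. We allow any real Schwartz kernel with $\hat\mu(0)\neq0$, which includes the kernel $\hat\mu(k)=e^{-\nu k^4}$ of [1]. At strength $\gamma>0$ and efficiency $0<\eta\le1$, the Itô equations for the state and the record are [3, 16]

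$$
d\rho=-i[H+V_t,\rho]\,dt+\gamma\!\int\! dz\,\mathcal D[M(z)]\rho\,dt+\sqrt{\eta\gamma}\!\int\! dz\,\mathcal H[M(z)]\rho\,dW(z),\tag{1}
$$

$$
dY(z)=2\sqrt{\eta\gamma}\,\langle M(z)\rangle\,dt+dW(z).
$$

Here $V_t$ is the feedback, $\mathcal D[M]\rho=-\frac12[M,[M,\rho]]$ and $\mathcal H[M]\rho=\{M-\langle M\rangle,\rho\}$. For $\eta=1$ this is the imaging model of [1].

Two constants characterise the optics. With $w=|\hat\mu|^2/2\pi$ and $m_k=\sum_ae^{ikx_a}$, we have

$$
\int dz\,M(z)\otimes M(z)=\int dk\,w(k)\,m_k\otimes m_{-k},\qquad \Lambda:=N^2\!\int dk\,w(k)(1+|k|)^4 .\tag{2}
$$

Next, choose a Schwartz function $b\ge0$ with $b(0)=1$ whose Fourier transform has compact support in the region where $\hat\mu\ne0$. Let $g$ solve $\int g(z)\mu(z-y)\,dz=b(y)$, and put $c=1/(4\|g\|_2^2)$. For every configuration and every atom $a$,

$$
\int g(z-x_a)M(z)\,dz=\sum_{a'}b(x_{a'}-x_a)\ge1 .\tag{3}
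$$

Since $\int M^2dz\le\Lambda$, this implies $\Lambda\ge4c$.

The image determines $m_k$ for small $k$, and hence, by analyticity, the unordered configuration. The operators $M(z)$ therefore generate all bounded symmetric functions of the positions.

### 2.2. Feedback protocol and averaged evolution

The light is always on, and the controller works in cycles. During an active interval $0\le t\le T$ it applies

$$
V_t=\int dz\,v(z,t)M(z),\qquad v(z,t)=-\sqrt{\gamma/\eta}\int_0^tK(t-s)\,dY(z,s).\tag{4}
$$

This is an ordinary potential with the same spatial resolution as the image. The *filter* $K$ is a real, finite sum of decaying complex exponentials, and $\hat K(\omega)=\int_0^\infty K(s)e^{i\omega s}ds$. The controller then rests for a time $0<T'\le T$, which may be arbitrarily short, and clears its memory. Averaging over records gives channels $\mathcal A$ and $\mathcal I$ for the active and idle intervals. One cycle is $\mathcal E=\mathcal I\mathcal A$.

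The average can be taken exactly. Write $M_\pm X=MX\pm XM$. In the linear form of (1), $Y$ is a Wiener process and the unnormalised state obeys [16]

$$
d\tilde\rho=-i[H+V_t,\tilde\rho]\,dt-\frac\gamma2\int dz\,M_-^2\tilde\rho\,dt+\sqrt{\eta\gamma}\int dz\,M_+\tilde\rho\,dY .
$$

Expand this in a Dyson series and apply Wick's theorem. The only pairings, both local in $z$, are $v(t)\,dY(s)\to-\sqrt{\gamma/\eta}\,K(t-s)\,ds$ for $s<t$, and $v(t)v(s)\to\gamma n(t,s)$, where

$$
n(t,s)=\eta^{-1}\int_0^{\min(t,s)}K(t-u)K(s-u)\,du .
$$

In the interaction picture, with $M(z,t)=e^{iHt}M(z)e^{-iHt}$ and the $z$ label suppressed,

$$
\mathcal A=\mathcal T\exp\Big\{-\gamma\!\int_0^T\!\!dt\!\int\! dz\,M_-(t)\Big[\tfrac12M_-(t)+\!\int_0^t\!ds\,\big(n(t,s)M_-(s)-iK(t-s)M_+(s)\big)\Big]\Big\}.\tag{5}
$$

By (2), the term of order $j$ has norm at most $\chi^j/j!$, where

$$
\chi=2\gamma\Lambda T\big(1+2\|K\|_1+2\|K\|_1^2/\eta\big).
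$$

The series thus converges for every $\gamma$. The same counting gives mean-square convergence of the stochastic state-vector series, so $\mathcal A$ is completely positive. It preserves the trace because the latest factor in each term is a commutator.

At first order, the terms that act on both sides of $\rho$ are

$$
\gamma\iint dt\,ds\,\Gamma(t,s)\int dz\,M(s)\rho M(t),\qquad \Gamma=1-i\mathsf K+i\mathsf K^\dagger+\mathsf K\mathsf K^\dagger/\eta ,\tag{6}
$$

where $\mathsf K$ is causal convolution with $K$ on $L^2[0,T]$. A transition that raises the energy by $\omega$ therefore carries the factor

$$
r_T(\omega)=\frac1T\iint\Gamma(t,s)e^{-i\omega(t-s)}dt\,ds\;\longrightarrow\; r(\omega)=1-2\,\mathrm{Im}\hat K(\omega)+\frac{|\hat K(\omega)|^2}{\eta}.\tag{7}
$$

The convergence as $T\to\infty$ is uniform in $\omega$. The function $\phi(\omega)=\omega[1-r(\omega)]$ measures the power removed by the feedback at frequency $\omega$.

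### 2.3. Drift inequality

Define $\phi_\Omega(\omega)=\omega^2/(\omega^2+\Omega^2)$ and

$$
J=6\|K'\|_1\Big(1+\frac{\|K\|_1}{\eta}\Big),\qquad J'=2\|K\|_1+\frac{2}{\eta}\big(\|K\|_1^2+\|K'\|_1\|sK\|_1\big).
$$

**Proposition 1.** *Fix $A,\Omega,h>0$. There is a projector $P=\mathbb 1(H\le E_c)$, depending only on $H,\mu,A,\Omega,h$, with the following property. Suppose that $T\ge h$ and that*

$$
|\hat K|\le2\sqrt\eta,\qquad \phi\ge A\phi_\Omega-1\qquad\text{for all real }\omega,\tag{8}
$$

$$
5\chi^2\le\gamma\Lambda T,\qquad J(e^\chi-1)+J'/T\le1 .\tag{9}
$$

*Then*

$$
\mathcal E^\dagger(H^2)\le H^2+\gamma T\big[\,26\Lambda H-Ac\,H(1-P)+2\Lambda J^2/T^2\,\big].\tag{10}
$$

**Proposition 2.** *If in addition $Ac>26\Lambda$, then $\mathcal E$ has a unique stationary state $\rho_*$. Every state $\rho$ satisfies $\|\mathcal E^n\rho-\rho_*\|_1\to0$, and*

$$
\mathrm{Tr}\,\rho_*H\le\frac{Ac\,\mathrm{Tr}\,\rho_*HP+2\Lambda J^2/T^2}{Ac-26\Lambda}.\tag{11}
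$$

Proposition 1 is proved in Appendices A and B, and Proposition 2 in Appendix C. The projector $P$ does not depend on the details of the filter. This will allow us to reshape the transition rates without losing control of the high energies.

## 3. Controlling the heating at all times

### 3.1. Low-pass control

The first control attracts the atoms towards a slightly delayed copy of their own image, so that a moving atom feels a drag.

**Theorem 1.** *Let $N\ge1$, $\gamma>0$ and $0<\eta\le1$. Take $K(s)=Ae^{-\Omega s}$ with*

$$
A>\frac{26\Lambda}{c},\qquad T\le\frac1{500\,\gamma\Lambda A},\qquad \Omega\ge\max\Big(\frac{A^2}{\eta},\frac{12A}{T}\Big).
$$

*Then, for every $U\ge0$, the cycle has a unique stationary state. This state has finite mean energy and attracts every initial state in trace norm.*

*Proof.* Since $\hat K=A/(\Omega-i\omega)$,

$$
\phi=2A\phi_\Omega-\frac{A^2\omega}{\eta(\omega^2+\Omega^2)}\ge A\phi_\Omega-\frac{A^2}{2\eta\Omega}.
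$$

Also $A>1$, so $|\hat K|\le\|K\|_1=A/\Omega\le\eta$. This proves (8).

The same bound gives $\chi\le10\gamma\Lambda T$, $J\le12A$ and $J'\le6A/\Omega$. Hence $5\chi^2\le\gamma\Lambda T$, $J(e^\chi-1)\le240A\gamma\Lambda T<\frac12$ and $J'/T\le\frac12$. This proves (9), and Proposition 2 applies with $h=T$. ∎

Without feedback, the mean energy grows for ever at the rate $\gamma D$, where $D=\frac N2\int\mu'^2$. Theorem 1 stops this growth with a controller that does not need to know $U$.

### 3.2. Detailed-balance control

At $\eta=1$, a response $\hat K(\nu)=i\theta$ gives $r(\pm\nu)=(1\mp\theta)^2$. Detailed balance at inverse temperature $\beta$ therefore requires

$$
\theta=\theta_\nu:=\tanh(\beta\nu/4).
$$

We impose this at finitely many transition frequencies and keep the low-pass term to confine the rest of the spectrum.

**Theorem 2.** *Let $N\ge1$, $U\ge0$, $0<\beta\le\infty$ and $\delta>0$. There are a filter $K$, times $T,T'$, and constants $\gamma_0>0$ and $\eta_0<1$ such that the following holds whenever $0<\gamma\le\gamma_0$ and $\eta_0\le\eta\le1$. The cycle has a unique stationary state $\rho_*$, and*

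$$
\|\rho_*-\rho_\beta\|_1\le\delta,\qquad \mathrm{Tr}\,\rho_*H\le\mathrm{Tr}\,\rho_\beta H+\delta .
$$

*From every initial state, the record-averaged state obeys $\limsup_{t\to\infty}\|\bar\rho(t)-\rho_\beta\|_1\le\delta$.*

*Proof.* As $\beta\to\infty$, $\rho_\beta\to\rho_\infty$ in trace norm and in energy, so we may take $\beta<\infty$. Put $E_\beta=\mathrm{Tr}\,\rho_\beta H$.

*Step 1: the filters.* Fix $A>26\Lambda/c$ so large that

$$
\frac{Ac\,E_\beta}{Ac-26\Lambda}\le E_\beta+\frac\delta2 .\tag{12}
$$

Let $d(\omega)=A/(\Omega-i\omega)$. Since $\nu/\theta_\nu\le\nu+4/\beta$, we can fix $\Omega$ so large that, for all $\nu>0$,

$$
|d(\nu)|\le\tfrac18,\qquad \mathrm{Im}\,d(\nu)\le\tfrac12\theta_\nu,\qquad 3\nu|d(\nu)|^2/\theta_\nu\le\tfrac14 .\tag{13}
$$

Fix the projector $P$ belonging to $A$, $\Omega$ and $h=1$. List the distinct positive differences of eigenvalues of $H$ as $\nu_1,\nu_2,\dots$, and set

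$$
K_j(s)=Ae^{-\Omega s}+2\epsilon e^{-\epsilon s}\sum_{l\le j}\mathrm{Re}\big[(i\theta_{\nu_l}-d(\nu_l))e^{-i\nu_ls}\big].\tag{14}
$$

*Step 2: the resonances preserve (8).* Take $\eta=1$, with $j$ fixed and $\epsilon\to0$. Since $\phi(-\omega)\ge\phi(\omega)$ for $\omega>0$, we need only consider $\omega\ge0$.

At distance at least $\sqrt\epsilon$ from all the $\nu_l$, we have $(1+\omega)|\hat K_j-d|=O(\sqrt\epsilon)$. Then (13) gives $\phi\ge A\phi_\Omega-\frac14-O(\sqrt\epsilon)$.

Within $\sqrt\epsilon$ of $\nu=\nu_l$, write $\theta=\theta_\nu$ and $d=d(\nu)$. Then

$$
\hat K_j=i\theta\zeta+d(1-\zeta)+O(\sqrt\epsilon),\qquad \zeta=\frac{\epsilon}{\epsilon-i(\omega-\nu)} .
$$

Put $\lambda=\mathrm{Re}\,\zeta=|\zeta|^2$. Up to $O(\sqrt\epsilon)$,

$$
\begin{aligned}
2\,\mathrm{Im}\hat K_j-|\hat K_j|^2&=\lambda(2\theta-\theta^2)+(1-\lambda)(2\,\mathrm{Im}\,d-|d|^2)-2(1-\theta)\,\mathrm{Re}\,d\;\mathrm{Im}\,\zeta\\
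&\ge\lambda\theta+(1-\lambda)\,\mathrm{Im}\,d-|d|^2-2|d|\sqrt\lambda\\
&\ge\mathrm{Im}\,d-3|d|^2/\theta .
\end{aligned}
$$

The last line uses $2|d|\sqrt\lambda\le\lambda\theta/2+2|d|^2/\theta$ and (13). Multiplying by $\nu$, and using $\nu\,\mathrm{Im}\,d=A\phi_\Omega(\nu)$, gives the same lower bound on $\phi$ as before.

We may therefore choose $\epsilon=\epsilon_j$ so that $\phi\ge A\phi_\Omega-\frac12$ and $|\hat K_j|\le\frac32$. We also require that

$$
|\hat K_j(\nu_l)-i\theta_{\nu_l}|\le1/j\quad(l\le j),\qquad |\hat K_j(0)-d(0)|\le1/j .
$$

Because $\omega|\hat K_j|^2$ is bounded, (8) persists for $\eta$ near 1.

Take $T'=1$ and $j\ge2$. Choose $T=T_j\ge j$ so large that $(J+J')/T\le1/j$ and $\sup|r_T-r|\le1/j$ at $\eta=1$. Avoiding a countable set, we also arrange that $(T+1)\nu_l\notin2\pi\mathbb Z$ for every $l$.

Condition (9) now holds for $(\gamma,\eta)$ near $(0,1)$, and Proposition 2 supplies $\rho_*$. By (11), its energy is bounded independently of $j$, $\gamma$ and $\eta$. All these states therefore lie in one trace-norm compact set.

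*Step 3: the weak-imaging limit.* Let $\sigma_j$ be any limit point of $\rho_*$ as $(\gamma,\eta)\to(0,1)$ at fixed $j$. By (5), $\sigma_j$ commutes with $e^{-iH(T+1)}$. By the choice of $T$, it then commutes with $H$.

Take a joint eigenbasis $|n\rangle$, with populations $p_n$ and energies $E_n$. Take the diagonal elements of $\mathcal E\rho_*=\rho_*$, divide by $\gamma T$ and pass to the limit. Equation (6) and trace preservation give

$$
\sum_m(W_{nm}p_m-W_{mn}p_n)=0,\qquad W_{mn}=\Big[r_T(E_m-E_n)+\frac1T\Big]\int dz\,|\langle m|M(z)|n\rangle|^2 .\tag{15}
$$

The term $1/T$ comes from the idle interval. The bracket is at most 10, because (8) implies $\|\Gamma\|\le9$. The integrals sum over $m$ to at most $\Lambda$.

*Step 4: the limit $j\to\infty$.* Along a subsequence, $\sigma_j\to\sigma$. By a diagonal argument we may assume that the basis also converges within each eigenspace of $H$, since these are finite-dimensional. For fixed $n$, the tails of the sums in (15) are uniformly small.

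Thus $\sigma$ satisfies (15) with the bracket replaced by $(1\mp\theta_\nu)^2$ at frequencies $\pm\nu$, and by $1+A^2/\Omega^2$ at zero. These factors are strictly positive and give $W_{mn}e^{-\beta E_n}=W_{nm}e^{-\beta E_m}$.

Put $y_n=p_ne^{\beta E_n}$ and $S=\{n:y_n>y\}$ for a real number $y$. Summing (15) over $S$, which is an absolutely convergent sum, gives

$$
\sum_{n\in S,\;m\notin S}W_{mn}e^{-\beta E_n}(y_n-y_m)=0 .
$$

Every term is nonnegative, so no $M(z)$ connects $S$ to its complement. The projector onto the span of $S$ then commutes with all symmetric functions of the positions, so it is an indicator function. It also commutes with $e^{-H}$, so it is 0 or 1. As $y$ was arbitrary, $y_n$ is constant and $\sigma=\rho_\beta$.

*Step 5: conclusion.* For large $j$, every limit point $\sigma_j$ is therefore as close to $\rho_\beta$ as we wish. By compactness, so is $\rho_*$ for all $(\gamma,\eta)$ sufficiently near $(0,1)$.

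The energy bound follows from (11) and (12), since $J/T$ is small and

$$
\mathrm{Tr}\,\rho_*HP\le E_\beta+E_c\|\rho_*-\rho_\beta\|_1 .
$$

Within a cycle, the evolution differs by $O(\gamma)$ from $e^{-iHt}$, which leaves $\rho_\beta$ invariant. This gives the statement at all late times. ∎

The approximation is in the many-body trace norm. It therefore covers the condensate fraction and all other bounded observables, and it applies equally to strongly correlated gases.

### 3.3. Discussion of experimental feasibility

Both controls are linear filters applied pixel by pixel, but the theorems are statements of principle. The sufficient parameters of Theorem 1 are far from practical, and that theorem does not say that the steady state is cold. Theorem 2 needs finitely many transition frequencies of $H$, which are integers when $U=0$. Its proof gives neither a value of $\gamma_0$, nor its dependence on $N$, nor a cooling time.

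The role of high efficiency is visible in (7). Every filter has $r\ge1-\eta$, so undetected photons leave a floor under the upward transition rates.

As in [1], the model omits atom loss and excitation of the tightly confined directions, so the results do not conflict with the limits from spontaneous emission estimated in [7]. We have not treated the single-channel cavity measurement of [1], or the particular control simulated there.

## 4. Conclusion

Within the phase-contrast model, measurement backaction does not limit how long a trapped gas can be held. A low-pass potential feedback gives a unique finite-energy steady state for every atom number, repulsive interaction, measurement strength and nonzero efficiency. With weak, efficient imaging, added resonances turn the same loop into a thermostat that approaches any Gibbs state, including the many-body ground state. The main remaining problem is to obtain bounds on the measurement strength and cooling time that are uniform in $N$.

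## Appendix A. Derivation of the drift inequality

**Weighted bounds.** Put $G=H^{1/2}$ and

$$
\|X\|_G=\max\big(\|GXG^{-1}\|,\|GX^\dagger G^{-1}\|\big).
$$

This norm is submultiplicative, invariant under the evolution, and at least $\|X\|$ by interpolation. The contact interaction commutes with $m_k$, so

$$
[H,m_k]=\sum_ae^{ikx_a}(kp_a+k^2/2),\qquad \|m_k\|_G,\ \|[H,m_k]G^{-1}\|\le N(1+|k|)^2 .
$$

Hence the bound $\chi^j/j!$ also holds in the weighted norm, and the series preserves the domains of $G$ and $H$. With $\dot M=i[H,M]$, we also have $\int\dot M^2dz\le\Lambda H$ and $D\le\Lambda$. Identities below are understood as quadratic forms on the domain of $H$.

**Mean energy.** Let $B=\mathcal A^\dagger H-H$. For $s\le t$, define the operator $C(t,s)$ as follows. Take the series (5) on $[0,t]$, insert left multiplications by $M(z,s)$ at time $s$ and by $M(z,t)$ at time $t$, and integrate over $z$. The trace of the result applied to $\rho$ is $\mathrm{Tr}[C(t,s)\rho]$. Then

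$$
\|C-C_0\|_G\le\Lambda(e^\chi-1),\qquad C_0(t,s)=\int dz\,M(z,t)M(z,s).
$$

Differentiating $C$ in $t$ simply replaces $M(z,t)$ by $\dot M(z,t)$. The moving endpoint of the series contributes nothing, because $[M(z,t),M(z',t)]=0$.

Now differentiate the mean energy using (5). The local term gives $\gamma D$. In every other term the latest factor is $M_-$, and $\mathrm{Tr}[HM_-X]=-i\,\mathrm{Tr}[\dot MX]$. With $\ell(t,s)=K(t-s)+in(t,s)$, we obtain exactly

$$
B=\gamma DT+\gamma\int_0^Tds\int_s^Tdt\,\big[\ell(t,s)\,\partial_tC(t,s)+\text{h.c.}\big].
$$

Integrate by parts in $t$. The last term becomes $\gamma$ times the integral of $C$ and $C^\dagger$ against a measure of total variation at most $TJ$. Replacing $C$ by $C_0$ thus costs at most $\gamma T\Lambda J(e^\chi-1)$.

Next, drop the boundary term at $t=T$ and replace $n(t,s)$ by

$$
n_\infty(t-s)=\eta^{-1}\int_0^\infty K(t-s+u)K(u)\,du .
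$$

The boundary term costs at most $2\gamma\Lambda(\|K\|_1+\|K\|_1^2/\eta)$. The replacement costs at most $2\gamma\Lambda\|K'\|_1\|sK\|_1/\eta$; the contribution of $n$ at $t=s$ cancels against its adjoint. These two errors add to $\gamma\Lambda J'$. Under (9), therefore,

$$
B=\gamma T\big(D-\Phi[\phi]+Z\big),\qquad \|Z\|_G\le\Lambda ,\tag{A1}
$$

where

$$
\Phi[\phi]=\frac1T\iint_{[0,T]^2}f(t-s)\,C_0(t,s)\,dt\,ds .
$$

Here $f$ has an atom $2K(0)$ at zero, density $K'+in_\infty'$ on the positive axis, and the reflected complex conjugate density on the negative axis. Its total variation is at most $J$. One more integration by parts gives $\int f(\tau)e^{-i\omega\tau}d\tau=\phi(\omega)$, so

$$
\Phi[\phi]=\frac1{2\pi T}\int d\omega\,\phi(\omega)\int dz\,F^\dagger F,\qquad F=\int_0^Te^{-i\omega s}M(z,s)\,ds .\tag{A2}
$$

This formula defines $\Phi$ for any bounded function. It shows that $\Phi$ is monotone, and that $\Phi[1]\le\Lambda$.

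Take $P$ from the lemma of Appendix B, with $\varepsilon=\Lambda/2A$. By (8),

$$
\Phi:=\Phi[\phi]\ge\tfrac12Ac\,(1-P)-\tfrac32\Lambda .\tag{A3}
$$

At each fixed lag $t-s$, $\Phi$ is a time integral of an evolved operator. Its commutator with $H$ is therefore a boundary term, and $\|[H,\Phi]\|\le2\Lambda J/T$. The identity

$$
[G,\Phi]=\int_0^\infty e^{-uG}[H,\Phi]e^{-uG}du
$$

gives $\|[G,\Phi]\|\le\sqrt2\,\Lambda J/T$. By Cauchy–Schwarz,

$$
-[G,[G,\Phi]]\le\Lambda H+2\Lambda J^2/T^2 .
$$

Since $\{H,\Phi\}=2G\Phi G+[G,[G,\Phi]]$, equations (A1) and (A3) yield

$$
\{H,B\}\le\gamma T\big[8\Lambda H-Ac\,H(1-P)+2\Lambda J^2/T^2\big].\tag{A4}
$$

**Energy fluctuations.** Write the series as $\mathcal A^\dagger(O)=\sum X_2^\dagger OX_1$, where $X_1,X_2$ are products of evolved operators $m_k$. Using $\mathcal A^\dagger(1)=1$,

$$
\mathcal A^\dagger(H^2)-H^2=\{H,B\}+Q,\qquad Q=\sum[H,X_2]^\dagger[H,X_1].
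$$

By (6), the first-order part of $Q$ is $\gamma\iint\Gamma(t,s)\int dz\,\dot M(t)\dot M(s)$. Condition (8) gives $\|\Gamma\|\le9$, so this part is at most $9\gamma T\Lambda H$.

At order $j$, the products $X_1$ and $X_2$ have $2j$ factors between them, so the commutators produce at most $j^2$ terms. Condition (9) implies $\chi\le1/10$ and $\gamma\Lambda T\le1/20$. The higher orders therefore contribute at most

$$
\sum_{j\ge2}\frac{j^2\chi^j}{j!}\,H\le5\chi^2H\le\gamma T\Lambda H .
$$

Together with (A4), this proves (10) for $\mathcal A$, with 18 in place of 26.

**Idle interval.** The same calculation with $K=0$ gives $\mathcal I^\dagger(H^2)\le H^2+4\gamma T\Lambda H$. By (A1) and (8), $B\le3\gamma T\Lambda\le H$, so $\mathcal A^\dagger H\le2H$. Composing the two channels adds $8\gamma T\Lambda H$ and proves Proposition 1. ∎

## Appendix B. Visibility of hot atoms

**Lemma.** *For all $\Omega,h,\varepsilon>0$ there is $P=\mathbb 1(H\le E_c)$ such that, for every $T\ge h$,*

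$$
\Phi[\phi_\Omega]\ge\tfrac12c\,(1-P)-\varepsilon .
$$

**(i) Short times.** We first show that $\|e^{-iHt}-e^{-iH_0t}\|\to0$ as $t\to0$.

Replace $\delta(x_a-x_b)$ by a smooth bump $u_{ab}\ge0$ of unit integral. Mehler's formula in the relative coordinate gives

$$
\|u_{ab}^{1/2}e^{-iH_0t}u_{ab}^{1/2}\|\le C|t|^{-1/2}\qquad(|t|\le1),
$$

uniformly in the bump. By the Hardy–Littlewood–Sobolev inequality, the map $S_{ab}:\psi\mapsto u_{ab}^{1/2}e^{-iH_0t}\psi$ is bounded into $L^4([0,1];L^2)$.

The Christ–Kiselev lemma [17] states that a bounded integral operator from $L^p$ to $L^q$ in time, with $p<q$, stays bounded when restricted to $s<t$. It applies to $S_{ab}S_{a'b'}^\dagger:L^{4/3}\to L^4$. On $[0,t]$, the inclusion $L^4\subset L^{4/3}$ has norm $t^{1/2}$. The $m$th Dyson term is therefore at most $(CN^2Ut^{1/2})^m$.

As the bump shrinks, the Hamiltonians converge to $H$ in the resolvent sense. The propagators converge strongly, so the bound survives.

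**(ii) One free atom.** Let $x(s)$ and $p(s)$ be the freely evolved oscillator quadratures, and let $f$ be continuous and vanish at infinity.

The operator $\int_0^{2\pi}|f|(p(s))\,ds$ is diagonal in the Hermite basis. Its eigenvalues tend to zero, because the Hermite functions tend to zero uniformly. By domination, $\int q(s)f(p(s))\,ds$ is compact for every bounded $q$ of compact support. The same holds with $x(s)$ in place of $p(s)$.

For bounded real $q$ supported in $[0,1]$, put $\bar\mu(z)=\int q(s)\mu(z-x(s))\,ds$. With $s,s'=\sigma\pm\tau/2$, the Weyl relations give

$$
\int dz\,\mu(z-x(s))\,\mu(z-x(s'))=\int dk\,w(k)\,e^{-\frac i2k^2\sin\tau}\,e^{2ik\sin(\tau/2)\,p(\sigma)} .
$$

For $\tau\ne0$, the Riemann–Lebesgue lemma shows that this function of $p(\sigma)$ vanishes at infinity. Integrating over $\sigma$, and then over $\tau$, shows that $\int\bar\mu^2dz$ is compact.

The operators $\int_{|z|>R}\bar\mu^2dz$ are dominated by this compact operator and decrease strongly to zero. They therefore tend to zero in norm.

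**(iii) The distant image has no slow component.** For real $q\in L^1$, define

$$
\mathcal N_R(q)=\Big\|\int_{|z|>R}dz\,\Big(\int q(s)M(z,s)\,ds\Big)^2\Big\|^{1/2}.
$$

This is a translation-invariant seminorm, bounded by $\sqrt\Lambda\,\|q\|_1$.

Approximate $q$ by a bounded function of compact support, cut it into short pieces, and translate each piece to the origin. By (i), replacing $H$ by $H_0$ in all the pieces makes an arbitrarily small total error, uniformly in $R$. By (ii) and the triangle inequality over atoms, each free piece vanishes as $R\to\infty$. Thus $\mathcal N_R(q)\to0$, uniformly on compact subsets of $L^1$.

**(iv) Hot states reach the distant region.** Let $\Pi$ project onto the configurations in which every $|x_a|\le R'$. Let $\bar\Pi_T$ be its time average over $[0,T]$.

For free evolution, and for each $a$, this average is dominated by an operator that is compact in the variable $x_a$, by (ii). Truncating the Hermite basis in each variable then shows that the average is compact. Cutting time into short pieces and using (i) shows that $\bar\Pi_h$ is compact for $H$ as well.

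For $T\ge h$, cover $[0,T]$ by intervals of length $h$. Since $P$ commutes with $H$,

$$
\|(1-P)\bar\Pi_T(1-P)\|\le2\|(1-P)\bar\Pi_h(1-P)\| .
$$

The right side vanishes as $E_c\to\infty$. Because $0\le\bar\Pi_T\le1$, it follows that $\bar\Pi_T\le P+o(1)$, uniformly in $T\ge h$.

**(v) Proof of the lemma.** Choose $L$ with $\sqrt\Lambda\,\|g\|_{L^2(|z|>L)}\le\frac12$, and set $R'=R+L$. If some $|x_a|>R'$, then (3) and Cauchy–Schwarz give $\int_{|z|>R}M^2dz\ge c$. Hence

$$
\int_{|z|>R}M^2dz\ge c\,(1-\Pi).
$$

Let $q(s)=\Omega e^{-\Omega s}$ for $s\ge0$, so that $\phi_\Omega=|1-\hat q|^2$. Put $\bar M(t)=\int_0^tq(s)M(t-s)\,ds$. Apply Plancherel's theorem to (A2), and discard the nonnegative contributions from $t>T$ and $|z|\le R$. This gives

$$
\Phi[\phi_\Omega]\ge\frac1T\int_0^Tdt\int_{|z|>R}dz\,(M-\bar M)^2\ge\frac c2(1-\bar\Pi_T)-\sup_t\mathcal N_R(q_t)^2 ,
$$

where $q_t(s)=q(-s)\mathbb 1_{[-t,0]}(s)$ and we used $(M-\bar M)^2\ge\frac12M^2-\bar M^2$.

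The functions $q_t$ form a relatively compact subset of $L^1$. Choose $R$ by (iii), and then $E_c$ by (iv). ∎

## Appendix C. Convergence to the steady state

**Existence.** Start in the ground state, and sum (10) over $n$ cycles. The Cesàro mean $\bar\rho_n$ of the resulting states satisfies

$$
(Ac-26\Lambda)\,\mathrm{Tr}\,\bar\rho_nH(1-P)\le26\Lambda\,\mathrm{Tr}\,\bar\rho_nHP+2\Lambda J^2/T^2+O(1/n).
$$

The energies are bounded, so a subsequence converges in trace norm to a stationary state $\rho_*$. Lower semicontinuity of the energy gives (11).

**The idle interval gives every state full rank.** Suppose that $\langle\psi'|\mathcal I(|\psi\rangle\langle\psi|)|\psi'\rangle=0$ with $\psi\neq0$. Expand $\mathcal I$ in jumps $M(z)$, with evolution between jumps generated by $H_e=H-\frac{i\gamma}2\int M^2dz$. Every amplitude from $\psi$ to $\psi'$ must vanish.

Let jump times coincide and take linear combinations. By section 2.1, the amplitudes still vanish when arbitrary bounded symmetric functions of the positions are inserted at arbitrary times. Frequent insertions and the Trotter formula convert $H_e$ into $H$. An insertion at time zero converts $\psi$ into $|\psi|$. One further insertion at time $t$ then shows that

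$$
\overline{\big(e^{iH(T'-t)}\psi'\big)}\cdot\big(e^{-iHt}|\psi|\big)=0\quad\text{almost everywhere, for each }0<t<T'.\tag{C1}
$$

The function $(t-i)^{-1}e^{-iHt}|\psi|$ lies in the $L^2$-valued Hardy space $H^2$ of the lower half-plane. Its value at almost every configuration is therefore a scalar Hardy function. That function is nonzero at $t=-i$, because $e^{-H}|\psi|>0$.

A nonzero Hardy function has boundary values that are nonzero almost everywhere. By Fubini's theorem, the second factor in (C1) is nonzero almost everywhere for almost every $t$. Hence $\psi'=0$.

**Attraction.** It follows that $\mathcal E$ maps every state to one of full rank. The images of the positive and negative parts of a nonzero traceless Hermitian operator $X$ then cannot have orthogonal supports. Therefore

$$
\|\mathcal EX\|_1<\|X\|_1 .
$$

If $\rho\le C\rho_*$ for some constant $C$, the orbit of $\rho$ remains in the trace-norm compact set $\{0\le\sigma\le C\rho_*\}$. The distance $\|\mathcal E^n\rho-\rho_*\|_1$ decreases, so any limit point $X$ of $\mathcal E^n\rho-\rho_*$ satisfies $\|\mathcal EX\|_1=\|X\|_1$. Thus $X=0$.

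Such states $\rho$ are dense, because $\rho_*$ has full rank. Contractivity extends the convergence to all states, and uniqueness follows. This proves Proposition 2. ∎

## References

[1] M. R. Hush, S. S. Szigeti, A. R. R. Carvalho and J. J. Hope, *New J. Phys.* **15**, 113060 (2013).

[2] S. A. Haine, A. J. Ferris, J. D. Close and J. J. Hope, *Phys. Rev. A* **69**, 013605 (2004).

[3] S. S. Szigeti, M. R. Hush, A. R. R. Carvalho and J. J. Hope, *Phys. Rev. A* **80**, 013614 (2009); **82**, 043632 (2010).

[4] M. L. Goh *et al.*, arXiv:2206.05069.

[5] K. Zhu, Z. Mehdi, J. J. Hope and S. A. Haine, arXiv:2408.17092.

[6] H. M. Hurst, S. Guo and I. B. Spielman, arXiv:2007.07266; E. P. Yamaguchi, H. M. Hurst and I. B. Spielman, arXiv:2206.04156.

[7] Z. Mehdi, S. A. Haine, J. J. Hope and S. S. Szigeti, arXiv:2306.09846.

[8] Z. Mehdi, M. L. Goh, M. J. Blacker, J. J. Hope and S. S. Szigeti, *Quantum Sci. Technol.* **10**, 045059 (2025).

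[9] L.-N. Wu and A. Eckardt, arXiv:2106.03883; arXiv:2203.15670.

[10] H. Chen, Z. Ding and R. Zhang, arXiv:2604.15616; C. Ong, S. A. Parameswaran, B. Placke and D. Hahn, arXiv:2605.03011.

[11] S. van der Meer, *Rev. Mod. Phys.* **57**, 689 (1985).

[12] V. Vuletić, A. T. Black and J. K. Thompson, arXiv:quant-ph/0410168.

[13] R. P. Feynman and F. L. Vernon, *Ann. Phys.* **24**, 118 (1963).

[14] E. B. Davies, *Commun. Math. Phys.* **39**, 91 (1974); H. Spohn, *Lett. Math. Phys.* **2**, 33 (1977).

[15] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993); F. Fagnola and R. Rebolledo, *J. Math. Phys.* **42**, 1296 (2001).

[16] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[17] M. Christ and A. Kiselev, *J. Funct. Anal.* **179**, 409 (2001).
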